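\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bN{\mathbb{N}}
\newcommand\bC{\mathbb{C}}
\newcommand\bD{\mathbb{D}}
\newcommand\bS{\mathbb{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\fR{\mathfrak{R}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fc{\mathfrak{c}}
\newcommand\ii{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

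\begin{document}

\title[$l_p$ stability with gradient noise]{A necessary and sufficient condition for the $l_p$ stability of stochastic difference equations with gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal regularity estimates in mixed $L_p(l_q)$ norms for explicit finite difference schemes for parabolic SPDEs with gradient noise. The coefficients are random and measurable in time, and the second order ones are VMO in space. The main hypothesis is a von Neumann condition on a moment of the amplification factor. For continuous nonrandom coefficients the $p$-th moment condition is also necessary. Central differences satisfy the hypothesis for every uniformly stochastically parabolic equation when the mesh ratio is small, while one-sided differences may violate it for every mesh ratio. As an application we obtain the optimal first order rate of convergence.
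\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\cF,P)$ be a probability space with a complete filtration $(\cF_t)$, and let $w=(w^1,w^2,\ldots)$ be an adapted sequence of independent Wiener processes whose increments after time $t$ are independent of $\cF_t$. For $g\in l_2$ we write $g\,dw=\sum_i g^i\,dw^i$. For $h\in(0,1]$ and $\xi\in\bZ^d$ put
$$
\delta_\xi u(x)=h^{-1}(u(x+h\xi)-u(x)),\qquad \Delta_\xi=-\delta_\xi\delta_{-\xi}.
$$
Fix nonzero vectors $l_1,\ldots,l_{d_1}\in\bZ^d$ and set, with summation over $k$,
$$
L_h=\lambda_k\Delta_{l_k}+b_k\delta_{l_k}+c,\qquad M_h=\sigma_k\delta_{l_k}+\nu .
$$
The coefficients depend on $(\omega,t,x)$. The functions $\lambda_k,b_k,c$ are real, and $\sigma_k,\nu$ are $l_2$-valued. We study the scheme
\begin{equation}\label{scheme}
\begin{aligned}
v(t+\gamma)-v(t)={}&\gamma\,[L_h(t)v(t)+f(t)]\\
&+[M_h(t)v(t)+g(t)]\,(w(t+\gamma)-w(t)),\qquad v(0)=u_0,
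\end{aligned}
\end{equation}
on $\gamma\bZ_+\times h\bZ^d$. With $D_\xi=\xi\cdot\nabla$, it approximates the SPDE
\begin{equation}\label{spde}
\begin{gathered}
du=(Lu+f)\,dt+(Mu+g)\,dw,\qquad u(0)=u_0,\\
L=\lambda_kD_{l_k}^2+b_kD_{l_k}+c,\qquad M=\sigma_kD_{l_k}+\nu .
\end{gathered}
\end{equation}

In Krylov's $L_p$-theory \cite{Kr99} the solution of \eqref{spde} has two more derivatives than $f$ and one more than $g$. Yastrzhembskiy \cite{Y} proved the corresponding estimate for \eqref{scheme} when $\sigma_k=0$, $u_0=0$, and the $\lambda_k$ are positive and uniformly continuous in $x$. He named the restriction $\sigma_k=0$ as the main drawback of the discrete theory, the obstacle being that there is no It\^o--Wentzell formula on a lattice. He also conjectured that his rate of convergence $h^{1-\eps}$ can be improved to $h$.

We show that the restriction can be removed, but that stochastic parabolicity is not the right hypothesis. Put $\rho=\gamma/h^2$, and let $Z$ be a sequence of independent standard normal variables. With frozen coefficients $\fc=(\lambda_k,\sigma_k)_{k\le d_1}$, one step of the principal part of the scheme multiplies $e^{\ii\theta\cdot x/h}$ by
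$$
A=A(\fc,\theta,Z)=1-2\rho\lambda_k(1-\cos l_k\cdot\theta)+\sqrt\rho\,(e^{\ii l_k\cdot\theta}-1)\,\sigma_k\cdot Z .
$$
Let $E_Z$ be the expectation in $Z$ alone. The relevant condition is that, for some $\kappa>0$,
\begin{equation}\tag{$\mathrm N_r$}
E_Z|A(\fc,\theta,Z)|^r\le 1-\kappa\rho|\theta|^2,\qquad\theta\in[-\pi,\pi]^d .
\end{equation}

Theorem \ref{main} gives the estimate in $L_p(\Omega\times(0,T);l_q)$ under $(\mathrm N_{p\vee q})$, uniformly in $h$ and $\gamma$. The $\lambda_k$ may change sign and need only be VMO in $x$. The initial data and the maximum in time are measured in the trace norm. Theorem \ref{nec} is the converse. In particular, for nonrandom uniformly continuous coefficients and finitely many Wiener processes, the estimate holds if and only if $(\mathrm N_p)$ does (Corollary \ref{iff}). Theorem \ref{rate} gives the conjectured rate $h$, with or without gradient noise. Implicit schemes are not considered.

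Gradient noise is covered by the Hilbert space theory of numerical schemes, see \cite{GM,GK}. For semi-discrete schemes, $L_p$ estimates without gain of derivatives are proved in \cite{GG}. Discrete stochastic maximal regularity has recently been established for the implicit Euler scheme \cite{LX}, for a large class of time discretizations, with the maximal estimate in the trace norm \cite{EV}, and for finite elements \cite{E,BCL}. To our knowledge, none of these maximal regularity results allows a first order noise term that is not a small perturbation, and \cite{Y} remains the closest result for \eqref{scheme}.

For $\sigma_k=0$, $(\mathrm N_r)$ is F.~John's parabolicity condition \cite{J}. Mean square Fourier analysis of stochastic schemes with constant coefficients appears in \cite{GR,R}. Brze\'zniak and Veraar \cite{BV} found that stochastic parabolicity depends on $p$ when the symbol of the noise operator has a real part. The same mechanism is at work for one-sided differences (Remark \ref{forward}).

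The proof uses no discrete heat kernel estimates. We split the solution at the frequency $\eps/h$. The low frequency part extends to a function on $\bR^d$ which solves \eqref{spde} up to an error of relative size $\eps$. So the continuous theory, including the It\^o--Wentzell formula, applies to it. For the high frequency part we show that $(\mathrm N_r)$ persists for complex $\theta$, uniformly as $\rho\to0$. This gives exponential decay in $l_q$ on the time scale $h^2$.

\section{Framework and notation}

Fix $T>0$, and let $\gamma,h\in(0,1]$ with $T/\gamma\in\bN$. Put $t_m=m\gamma$, $\bar t=\gamma\lfloor t/\gamma\rfloor$ and $\bar v(t)=v(\bar t)$. We call $(p,q)$ \emph{admissible} if $p\in(2,\infty)$ and $q\in[2,\infty)$, or if $p=q=2$. This is the range of the continuous theory \cite{NVW}.

For a real or $l_2$-valued function on $h\bZ^d$ let $\delta^\alpha=\delta_{e_1}^{\alpha_1}\cdots\delta_{e_d}^{\alpha_d}$ and
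$$
\|u\|_0=\Big(h^d\sum_x|u(x)|^q\Big)^{1/q},\qquad \|u\|_n=\sum_{|\alpha|\le n}\|\delta^\alpha u\|_0 .
$$
Norms of functions on $\bR^d$ always carry the name of the space, such as $L_q$ or $W^n_q$. Let $\cB=(L_q,W^2_q)_{1-1/p,p}=B^{2-2/p}_{q,p}$. Its discrete counterpart is defined by
$$
\|u\|_*^p=\int_0^\infty s^{-p}\,\mathsf K(s,u)^p\,ds,\qquad \mathsf K(s,u)=\inf_{u'}\big(\|u-u'\|_0+s\|u'\|_2\big),
$$
and we put $\|u\|_{n,*}=\sum_{|\alpha|\le n}\|\delta^\alpha u\|_*$.

Constants $N$ depend only on $d,n,p,q,T$, the vectors $l_k$, and the quantities $K,\varpi,\kappa,d_0$ of Section \ref{s3}. They never depend on $h$ or $\gamma$. Further dependence is shown by a subscript.

Clearly $\|u\|_{n+1}\le Nh^{-1}\|u\|_n$ and $\|\delta_\xi u\|_n\le N|\xi|\,\|u\|_{n+1}$. We use these bounds without comment. For $\eta\in(0,1]$,
\begin{equation}\label{interp}
\|u\|_1\le\eta\|u\|_2+N\eta^{-1}\|u\|_0 .
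\end{equation}
This follows from $\|\delta_{e_i}u-m^{-1}\delta_{me_i}u\|_0\le(m-1)h\|\delta_{e_i}^2u\|_0$ with $m=\lceil\eta/h\rceil$. Next, $\mathsf K(s,u)\le\min(\|u\|_0,s\|u\|_2)$, while $\mathsf K(s,u)=\|u\|_0$ for $s\ge1$ and $\mathsf K(s,u)\ge N^{-1}s\|u\|_2$ for $s\le h^2$. Hence
\begin{equation}\label{star}
N^{-1}\big(\|u\|_0+h^{2/p}\|u\|_2\big)\le\|u\|_*\le N\|u\|_0^{1/p}\|u\|_2^{1-1/p}.
\end{equation}
For admissible exponents we also have $\|u\|_{n+1}\le N\|u\|_{n,*}$. For $p>2$ this follows from \eqref{interp} by real interpolation, since $1-1/p>1/2$. For $p=q=2$ it follows from Parseval's identity.

All processes are progressively measurable. We write
$$
\tn{z}_X=\Big(E\int_0^T\|z(t)\|_X^p\,dt\Big)^{1/p},
$$
and $\tn{z}_n$ when the spatial norm is $\|\cdot\|_n$. Let $X$ be an $L_q$ space or a Sobolev space built on one, and let $dz=\bD z\,dt+\bS z\,dw$ in $X$. Suppose that $p,q\ge2$ or $\bS z=0$. By the inequalities of H\"older and Burkholder--Davis--Gundy, on an interval $I=[s,s']$ of length at most $\tau$,
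\begin{equation}\label{bdg}
E\sup_{t\in I}\|z(t)-z(s)\|_X^p\le NE\int_I\big(\tau^{p-1}\|\bD z\|_X^p+\tau^{p/2-1}\|\bS z\|_X^p\big)\,dt .
\end{equation}
In particular,
\begin{equation}\label{incr}
\tn{z-\bar z}_X\le N\gamma\tn{\bD z}_X+N\gamma^{1/2}\tn{\bS z}_X .
\end{equation}

We consider \eqref{scheme} in the slightly more general form
\begin{equation}\label{cs}
dv=[L_h(\bar t)\bar v+f]\,dt+[M_h(\bar t)\bar v+g]\,dw,\qquad v(0)=u_0 .
\end{equation}
It is solved explicitly, step by step. If $f=\bar f$ and $g=\bar g$, it reduces to \eqref{scheme} at the times $t_m$. Denote
\begin{align*}
\fN_n(v)&=\Big(E\max_{0\le m\le T/\gamma}\|v(t_m)\|_{n,*}^p+\gamma\sum_{m=0}^{T/\gamma}E\|v(t_m)\|_{n+2}^p\Big)^{1/p},\\
\fR_n&=(E\|u_0\|_{n,*}^p)^{1/p}+\tn{f}_n+\tn{g}_{n+1}.
\end{align*}

Finally, fix a nonnegative $\zeta\in C_0^\infty(\bR^d)$ with $\sum_{j\in\bZ^d}\zeta^q(x-j)=1$. Note that $\|\zeta\|_{L_q}=1$. We write $[\cdot,\cdot]$ for commutators.

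\section{Main results in the stochastic case}\label{s3}

\textbf{\textit{Stability estimates.}} Fix $n\in\bZ_+$ and an admissible pair $(p,q)$. The assumptions below concern all $\omega$ and all grid points $(t,x)$ with $t\le T$.

\begin{assumption}\label{a1}
The coefficients at time $t$ are $\cF_t$-measurable, and $u_0$ is $\cF_0$-measurable. The differences $\delta^\alpha\lambda_k,\delta^\alpha b_k,\delta^\alpha c$ with $|\alpha|\le n$ and $\delta^\alpha\sigma_k,\delta^\alpha\nu$ with $|\alpha|\le n+1$ are bounded by $K$.
\end{assumption}

\begin{assumption}\label{a2}
There is a concave nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that, for every cube $C=x+h\{0,\ldots,m\}^d$, $m\in\bN$,
$$
|C|^{-2}\sum_{y,z\in C}|\lambda_k(t,y)-\lambda_k(t,z)|\le\varpi(mh).
$$
\end{assumption}

This holds for restrictions of uniformly continuous functions and for cell averages of bounded VMO functions, if the modulus is uniform in $(\omega,t)$.

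\begin{assumption}\label{a3}
Condition $(\mathrm N_r)$ holds with a fixed $\kappa>0$, and one of the following is true:

$(i)$ $r=p\vee q$;

$(ii)$ $r=p$, and $\lambda_k,\sigma_k$ are independent of $x$;

$(iii)$ $r=p$, there is $d_0<\infty$ such that $\sigma_k^i=0$ for $i>d_0$, and $|\fc(t,x)-\fc(s,x)|\le\varpi(|t-s|)$.
\end{assumption}

Note that $(\mathrm N_r)$ forces $\gamma\le h^2/\kappa$.

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a3} hold. Then the solution of \eqref{cs} satisfies
\begin{equation}\label{est}
\fN_n(v)\le N\fR_n .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Y} one has $p=q$, $\sigma_k=0$, $l_k=e_k$ for $k\le d$, $0<\delta_1^*\le\lambda_k\le\delta_2^*$, and $\rho\le\rho_*<(2d_1\delta_2^*)^{-1}$. Then
$$
-1<1-4\rho_*d_1\delta_2^*\le A\le1-4\pi^{-2}\delta_1^*\rho|\theta|^2,
$$
so $(\mathrm N_r)$ holds for every $r\ge2$. Thus \eqref{est} contains both estimates of the main theorem of \cite{Y}.

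As in that paper, $f(t_m)$ in \eqref{scheme} may be only $\cF_{t_{m+1}}$-measurable. Indeed, put $f(t_{-1})=0$. Then $v(t_m)-\gamma f(t_{m-1})$ solves \eqref{scheme} with the adapted free terms $(1+\gamma L_h(t_m))f(t_{m-1})$ and $g(t_m)+\gamma M_h(t_m)f(t_{m-1})$. Moreover, $\|\gamma f\|_{n+2}\le N\|f\|_n$, and $\|\gamma f\|^p_{n,*}\le N\gamma\|f\|_n^p$ by \eqref{star}.
\end{remark}

\textbf{\textit{Necessity of the moment condition.}} Here $\rho>0$ is fixed and $\gamma=\rho h^2$. We call the scheme \emph{$(p,q)$-stable} if \eqref{est} holds for all $f,g$ and $u_0=0$, with one constant, along a sequence $h\to0$.

\begin{theorem}\label{nec}
$(i)$ Let the coefficients be nonrandom and bounded, and let $\lambda_k,\sigma_k$ be continuous on $[0,T]\times\bR^d$. If the scheme is $(p,q)$-stable, then there is $\kappa>0$ such that $(\mathrm N_p)$ holds at every point of $[0,T]\times\bR^d$.

$(ii)$ Let $q>p$ and let $\lambda_k,\sigma_k$ be constants. There are nonrandom functions $\tilde\sigma_k(x)$, bounded with all their derivatives, such that replacing $\sigma_k$ by $\tilde\sigma_k(x)$ does not change the law of $A$ at any $x$, and $(p,q)$-stability of the resulting scheme implies $(\mathrm N_q)$.
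\end{theorem}

Thus the exponent $p\vee q$ in Assumption \ref{a3}\,$(i)$ cannot be lowered. Theorems \ref{main} and \ref{nec}\,$(i)$ give the following criterion.

\begin{corollary}\label{iff}
Let the coefficients be nonrandom and satisfy Assumption \ref{a1} for all $h$. Let $\lambda_k,\sigma_k$ be uniformly continuous on $[0,T]\times\bR^d$. Suppose that $p\ge q$ or that there are finitely many Wiener processes. Then \eqref{est} holds uniformly in $h$ if and only if $(\mathrm N_p)$ holds on $[0,T]\times\bR^d$ with some $\kappa>0$.
\end{corollary}

For central differences $\delta_i^c=(\delta_{e_i}-\delta_{-e_i})/2$, classical stochastic parabolicity suffices.

\begin{corollary}\label{central}
Let $a$ be symmetric, $\big(a^{ij}-\frac12\varsigma^i\cdot\varsigma^j\big)\ge\kappa_0I$ with $\kappa_0>0$, and
$$
L_h=\sum_ia^{ii}\Delta_{e_i}+\sum_{i\ne j}a^{ij}\delta^c_i\delta^c_j+\sum_ib^i\delta_i^c+c,\qquad M_h=\sum_i\varsigma^i\delta_i^c+\nu .
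$$
Let Assumptions \ref{a1} and \ref{a2} hold with $a,b,\varsigma$ in place of $\lambda_k,b_k,\sigma_k$. There is $c_0=c_0(d,K,\kappa_0)>0$ such that \eqref{est} holds, with $N$ depending also on $\kappa_0$, whenever $\gamma\le c_0h^2/(p\vee q)$.
\end{corollary}

\begin{proof}
Since $4\delta_i^c\delta_j^c=\Delta_{e_i+e_j}-\Delta_{e_i-e_j}$, the scheme has the form \eqref{scheme}. In law, $A=1-\rho\ell+\ii\sqrt\rho\,\mu Z^1$, where
$$
\ell=\sum_{i,j}a^{ij}\sin\theta_i\sin\theta_j+\sum_ia^{ii}(1-\cos\theta_i)^2,\qquad \mu=\Big|\sum_i\varsigma^i\sin\theta_i\Big| .
$$
We have $2\ell-\mu^2\ge4\kappa_0\sum_i(1-\cos\theta_i)\ge8\pi^{-2}\kappa_0|\theta|^2$ and $\ell^2+\mu^4\le C(d,K)|\theta|^2$. Also $|A|^r\le\exp(r(|A|^2-1)/2)$, and $Ee^{x(Z^1)^2/2}=(1-x)^{-1/2}\le e^{(x+x^2)/2}$ for $0\le x\le1/2$. Hence, for $r\rho\mu^2\le1/2$,
$$
\log E_Z|A|^r\le-\tfrac12r\rho\,(2\ell-\mu^2-\rho\ell^2-r\rho\mu^4).
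$$
This gives $(\mathrm N_r)$ when $r\rho\le c_0$.
\end{proof}

If $\varsigma\ne0$, a restriction of order $\rho\le C/r$ is also necessary for $(\mathrm N_r)$, because $|A|\ge\sqrt\rho\,\mu|Z^1|$ and $\|Z^1\|_{L_r}$ is of order $\sqrt r$.

\begin{remark}\label{forward}
The forward difference, which is the term left open in \cite{Y}, behaves differently. Let $d=1$, $L_h=\Delta_1$ and $M_h=\sigma\delta_1$, with one Wiener process. The SPDE is parabolic when $\sigma^2<2$. Put $s=|e^{\ii\theta}-1|$. Gaussian hypercontractivity gives $\|A\|_{L_p}^2\le(1-\rho s^2)^2+(p-1)\rho\sigma^2s^2$. So $(\mathrm N_p)$ holds if
$$
(p-1)\sigma^2+4\rho<2 .
$$
At $\theta=\pi$ we have $E|A|^p=1+2p\rho\,((p-1)\sigma^2-2)+o(\rho)$. So the estimate fails for small $\rho$ if $(p-1)\sigma^2>2$. For $\sigma=1$, $\theta=\pi$ and $y=4\rho$,
$$
EA^4=1+y(2-3y+2y^2+y^3)>1 .
$$
Thus the forward scheme for $du=u_{xx}\,dt+u_x\,dw$ is $(2,2)$-stable for $\rho<1/4$, and is not $(4,4)$-stable for any $\rho>0$.
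\end{remark}

\textbf{\textit{Rate of convergence.}} Let now the coefficients and the data be defined on $\Omega\times[0,T]\times\bR^d$, and let $\vartheta\in(0,1/2]$.

\begin{assumption}\label{a4}
For every $\omega$, the norms of $\lambda_k,b_k,c$ in $C^\vartheta([0,T];W^n_\infty)$ and, at each time, in $W^{n+1}_\infty$ are at most $K$. The same holds for $\sigma_k,\nu$ with $n+1$ in place of $n$.
\end{assumption}

\begin{theorem}\label{rate}
Let $q>d$, and let Assumptions \ref{a3} and \ref{a4} hold. Let $u$ be a continuous $W^{n+1}_q$-valued solution of \eqref{spde} such that
$$
\mathcal R=\tn{u}_{W^{n+3}_q}+\tn{f}_{W^{n+1}_q}+\tn{g}_{W^{n+2}_q}<\infty,
$$
and let $v$ solve \eqref{scheme}. Then
$$
\fN_n(u-v)\le N(h+\gamma^\vartheta)\mathcal R+N\tn{f-\bar f}_n+N\tn{g-\bar g}_{n+1}.
$$
The same bound holds for the $L_p(\Omega)$ norm of $\max_m\sup_{x\in h\bZ^d}|\delta^\alpha(u-v)(t_m,x)|$, $|\alpha|\le n$. In particular, the error is $O(h)$ if $\vartheta=1/2$ and $f,g\in C^{1/2}([0,T];L_p(\Omega;W^{n+1}_q))$.
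\end{theorem}

For $p=q$ and a uniformly stochastically parabolic equation, such a solution $u$ exists by Theorem 5.1 of \cite{Kr99}, provided that $u_0\in L_p(\Omega;H_p^{n+3-2/p})$ and the norms of $f,g$ in $\mathcal R$ are finite.

\begin{remark}
The order $h$ is optimal for the class \eqref{scheme}, even without noise. Take $d=1$, $L_h=\Delta_1+\delta_1$, $0\ne u_0\in C_0^\infty$ and $f=-Lu_0$, so that $u\equiv u_0$. The error $e=u-v$ satisfies
$$
t_m(L-L_h)u_0=e(t_m)-\gamma\sum_{i<m}L_he(t_i).
$$
Since $h^{-1}\|(L-L_h)u_0\|_0\to\frac12\|u_0''\|_{L_q}$, we get $\liminf_{h\to0}h^{-1}\tn{\bar e}_2>0$. In particular, the second order rate stated in Section 4 of \cite{Y} cannot hold in general when the drift is approximated by a forward difference.
\end{remark}

\section{Main result for deterministic equations}

Without noise all exponents are allowed. The next theorem supplies the mixed norm estimates mentioned in the introduction of \cite{Y}.

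\begin{theorem}\label{det}
Let $p,q\in(1,\infty)$ and $\sigma_k=\nu=g=0$, and let all functions be nonrandom. Let Assumptions \ref{a1} and \ref{a2} hold, and suppose that
$$
|1-2\rho\lambda_k(1-\cos l_k\cdot\theta)|\le1-\kappa\rho|\theta|^2,\qquad\theta\in[-\pi,\pi]^d .
$$
Then \eqref{est} holds.
\end{theorem}

\section{Auxiliary results}

Put $\beta=h+\varpi(h)$.

\begin{lemma}\label{ext}
Let Assumptions \ref{a1}--\ref{a3} hold. Extend $\lambda_k,\sigma_k$ to $\bR^d$ by multilinear interpolation on each cell. Then $\operatorname{Lip}\sigma_k\le N$, $\operatorname{Lip}\lambda_k\le N\beta/h$, and the mean oscillation of $\lambda_k$ over any ball of radius $s$ is at most $N\varpi(s)$. Moreover, everywhere in $\bR^d$,
\begin{equation}\label{parab}
\lambda_k(l_k\cdot\theta)^2-\tfrac12|(l_k\cdot\theta)\sigma_k|^2\ge(\kappa/r)|\theta|^2,\qquad\theta\in\bR^d .
\end{equation}
\end{lemma}

\begin{proof}
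By Assumption \ref{a2} with $m=1$, the oscillation of $\lambda_k$ on a cell is at most $N\varpi(h)$. That of $\sigma_k$ is at most $Nh$. This gives the Lipschitz bounds. On a ball of radius $s\le h$ the oscillation of $\lambda_k$ is at most $Ns\varpi(h)/h\le N\varpi(s)$. A ball of radius $s>h$ lies in a cube of edge at most $4s$ made of cells. So the mean oscillation over it is at most $N\varpi(4s)+N\varpi(h)\le N\varpi(s)$.

At a grid point, Jensen's inequality gives $E_Z|A|^2\le1-(2\kappa/r)\rho|\theta|^2$. Comparing the quadratic terms at $\theta=0$, we get \eqref{parab}. Its left side is concave in $\fc$, so it is preserved by interpolation.
\end{proof}

Fix an even real $\psi\in C_0^\infty(\bR^d)$ which equals $1$ for $|\theta|\le1$ and $0$ for $|\theta|\ge2$. Let $0<\eps\le\eps_0:=(2\max_k|l_k|)^{-1}$. For a smooth $\chi$ supported in $\{|\theta|\le2\}$ put $\check\chi(x)=(2\pi)^{-d}\int e^{\ii x\cdot\theta}\chi(\theta)\,d\theta$ and
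$$
J_\chi u(x)=\eps^d\sum_{y\in h\bZ^d}\check\chi(\eps(x-y)/h)\,u(y),\qquad x\in\bR^d .
$$
Let $J=J_\psi$, and let $\Pi u$ be the restriction of $Ju$ to $h\bZ^d$. Then $\Pi$ is the lattice convolution with symbol $\psi(\theta/\eps)$, $\theta\in[-\pi,\pi]^d$.

\begin{lemma}\label{J}
The following bounds hold with $N$ independent of $\eps$.

$(i)$ $\|\Pi u\|_0\le N\|u\|_0$, and $\|Ju\|_{W^{m}_q}\le N(1+\eps/h)^{m-m'}\|u\|_{m'}$ for $0\le m'\le m\le2$.

$(ii)$ If $\xi,\xi'$ are among the vectors $e_i,\pm l_k$, then
$$
\|D_\xi Ju-J\delta_\xi u\|_{L_q}\le N\eps\|u\|_1,\qquad\|D_\xi D_{\xi'}Ju-J\delta_\xi\delta_{\xi'}u\|_{L_q}\le N\eps\|u\|_2 .
$$

$(iii)$ If $\varphi$ is a Lipschitz function on $\bR^d$ with values in a Banach space, then
$$
\|[J,\varphi]u\|_{L_q}+\|[\Pi,\varphi]u\|_0\le N(h/\eps)\operatorname{Lip}(\varphi)\,\|u\|_0 .
$$

$(iv)$ $\|\Pi u\|_2\le N\|Ju\|_{W^2_q}$ and $\|\Pi u\|_*\le N\|Ju\|_{\cB}\le N\|u\|_*$.

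$(v)$ $\|u-\Pi u\|_0\le N(h/\eps)^2\|u\|_2$.
\end{lemma}

\begin{proof}
We have $|\check\chi(x)|\le N\|\chi\|_{C^{d+2}}(1+|x|)^{-d-2}$. The kernel $\eps^d(1+\eps|x-y|/h)^{-d-1}$ has sum at most $N$ over $y\in h\bZ^d$ and integral at most $Nh^d$ over $x\in\bR^d$. By Schur's test,
$$
\|J_\chi u\|_{L_q}+\|J_\chi u\|_0\le N\|\chi\|_{C^{d+2}}\|u\|_0 .
$$
Inserting the factor $|\varphi(y)-\varphi(x)|$ in the kernel gives $(iii)$.

Put $\mu_\xi(\theta)=\ii\eps\xi\cdot\theta/(e^{\ii\eps\xi\cdot\theta}-1)$. The $C^{d+2}$ norm of $\mu_\xi-1$ on $\{|\theta|\le2\}$ is at most $N\eps$. Taking Fourier transforms, we find
$$
D_\xi J_\chi u=(\eps/h)J_{\ii(\xi\cdot\theta)\chi}\,u=J_{\mu_\xi\chi}\,\delta_\xi u .
$$
These identities, used once or twice, give $(i)$ and $(ii)$.

For $(iv)$ let $\mathsf RU(x)=h^{-d}\int\check\psi((x-y)/h)U(y)\,dy$, $x\in h\bZ^d$. By Schur's test $\|\mathsf RU\|_0\le N\|U\|_{L_q}$. Since $\mathsf R$ commutes with differences, also $\|\mathsf RU\|_2\le N\|U\|_{W^2_q}$. As $2\eps\le1$, we have $\mathsf RJ=\Pi$. Real interpolation of $\mathsf R$ and of $J$ gives the rest of $(iv)$.

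Finally, the kernel of $\Pi$ is even and has sum one. Therefore
$$
\Pi u-u=\tfrac12h^2\sum_{\xi\in\bZ^d}\eps^d\check\psi(\eps\xi)\Delta_\xi u,
$$
and $(v)$ follows from $\|\Delta_\xi u\|_0\le N|\xi|^2\|u\|_2$.
\end{proof}

\begin{lemma}\label{trace}
Let $dz=\bD z\,dt+\bS z\,dw$ on $h\bZ^d$, where $(p,q)$ is admissible or $\bS z=0$. Then
$$
E\sup_{t\le T}\|z(t)\|_*^p\le N\big(E\|z(0)\|_*^p+\tn{z}_2^p+\tn{\bD z}_0^p+\tn{\bS z}_1^p\big).
$$
\end{lemma}

\begin{proof}
Take $\eps=\eps_0$. The process $Jz$ solves the stochastic heat equation with free terms $J\bD z-\Delta Jz$ and $J\bS z$. So Theorem \ref{heat} and Lemma \ref{J}\,$(i),(iv)$ give the bound for $\Pi z$.

By Lemma \ref{J}\,$(v)$ and \eqref{star}, $\|z-\Pi z\|_*^p\le Nh^2\|z\|_2^p$. Let $I_i=[ih^2,(i+1)h^2]\cap[0,T]$. For $i\ge1$ and $s\in I_{i-1}$, \eqref{bdg} gives
$$
h^2E\sup_{I_i}\|z\|_2^p\le Nh^2E\|z(s)\|_2^p+NE\int_{I_{i-1}\cup I_i}\big(\|\bD z\|_0^p+\|\bS z\|_1^p\big)\,dt .
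$$
We average over $s\in I_{i-1}$ and sum over the nonempty $I_i$. For $i=0$ we take $s=0$ and use \eqref{star}.
\end{proof}

Let $\cK$ be the set of all $\fc$ with $|\lambda_k|,|\sigma_k|\le K$ which satisfy $(\mathrm N_r)$. In case $(iii)$ of Assumption \ref{a3} we regard $\cK$ as a subset of $\bR^{d_1(1+d_0)}$. Let $\cT=\{\theta\in[-\pi,\pi]^d:|\theta|\ge\eps/2\}$.

\begin{lemma}\label{complex}
Let $r\ge2$. There is $\eta_\eps\in(0,1]$, independent of $\rho$, such that
$$
E_Z|A(\fc,\theta,Z)|^r\le1-\kappa\rho\eps^2/8
$$
for all complex $(\fc,\theta)$ within distance $\eta_\eps$ of $\cK\times\cT$.
\end{lemma}

\begin{proof}
Write $A=1+Y$ with $Y=\rho\mathsf a+\sqrt\rho\,\mathsf m\cdot Z$. The complex number $\mathsf a$ and the complex sequence $\mathsf m$ do not depend on $\rho$, and they are Lipschitz functions of $(\fc,\theta)$ on bounded sets. Let $\Phi(z)=|z|^r$ on $\bC=\bR^2$. The derivative of $E_Z\Phi(1+Y)$ with respect to $(\mathsf a,\mathsf m)$ in a unit direction $(\mathsf a',\mathsf m')$ is
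$$
\nabla\Phi(1)\cdot E_ZY'+E_Z\big[(\nabla\Phi(1+Y)-\nabla\Phi(1))\cdot Y'\big],\qquad Y'=\rho\mathsf a'+\sqrt\rho\,\mathsf m'\cdot Z .
$$
The first term is $O(\rho)$. The second is bounded by $NE_Z\big[|Y|(1+|Y|)^{r-2}|Y'|\big]\le N\rho$, because $\rho\le1/\kappa$. So $E_Z|A|^r$ has Lipschitz constant $N\rho$ on bounded sets. On $\cK\times\cT$ it is at most $1-\kappa\rho\eps^2/4$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{det}}

We may assume that $\fR_n<\infty$. For fixed $h$ the operators $L_h,M_h$ are bounded, so all the norms of $v$ below are finite. In Steps 1--4 we take $n=0$ and $b_k=c=\nu=0$. The coefficients are evaluated at time $\bar t$ and extended as in Lemma \ref{ext}. Put
$$
Q=\tn{\bar v}_1+\fR_0 .
$$

\textit{Step 1. Low frequencies.} We claim that, if $\beta\le\eps^2$, then
\begin{equation}\label{low}
\tn{\Pi\bar v}_2\le N_1\eps\tn{\bar v}_2+NQ,
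\end{equation}
with $N_1$ independent of $\eps$.

By \eqref{cs},
\begin{equation}\label{DS}
\tn{\bD v}_0+\tn{\bS v}_1\le N(\tn{\bar v}_2+\fR_0).
\end{equation}
Since $\gamma^{1/2}(1+\eps/h)\le N\eps$, \eqref{incr} and Lemma \ref{J}\,$(i)$ give
\begin{equation}\label{Jincr}
\tn{J(v-\bar v)}_{W^2_q}\le N\eps(\tn{\bar v}_2+\fR_0).
\end{equation}
The function $U=Jv$ satisfies on $\bR^d$
$$
dU=(\lambda_kD_{l_k}^2U+F)\,dt+(\sigma_kD_{l_k}U+G)\,dw,
$$
where
\begin{align*}
F&=Jf+\lambda_kD^2_{l_k}J(\bar v-v)+F',& F'&=J(\lambda_k\Delta_{l_k}\bar v)-\lambda_kD_{l_k}^2J\bar v,\\
G&=Jg+\sigma_kD_{l_k}J(\bar v-v)+G',& G'&=J(\sigma_k\delta_{l_k}\bar v)-\sigma_kD_{l_k}J\bar v .
\end{align*}
Clearly $\|G'\|_{L_q}\le N\|\bar v\|_1$. Further,
\begin{align*}
F'={}&[J,\lambda_k]\Delta_{l_k}\bar v+\lambda_k(J\Delta_{l_k}-D_{l_k}^2J)\bar v,\\
D_{e_i}G'={}&(D_{e_i}J-J\delta_{e_i})(\sigma_k\delta_{l_k}\bar v)+[J,\sigma_k]\delta_{e_i}\delta_{l_k}\bar v\\
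&+\sigma_k(J\delta_{e_i}\delta_{l_k}-D_{e_i}D_{l_k}J)\bar v+J[\delta_{e_i},\sigma_k]\delta_{l_k}\bar v-(D_{e_i}\sigma_k)D_{l_k}J\bar v .
\end{align*}
The last two terms have norm at most $N\|\bar v\|_1$. By Lemma \ref{J}\,$(ii),(iii)$ and Lemma \ref{ext}, each of the others has norm at most $N(\eps+\beta/\eps)\|\bar v\|_2$. Together with \eqref{Jincr} this yields
$$
\tn{F}_{L_q}+\tn{G}_{W^1_q}+\tn{U}_{W^1_q}\le N\eps\tn{\bar v}_2+NQ .
$$
By Lemma \ref{ext}, Lemma \ref{cont} applies with $a^{ij}=\lambda_kl_k^il_k^j$ and $\varsigma^i=\sigma_kl_k^i$, and its constant is independent of $h$ and $\eps$. Hence $\tn{U}_{W^2_q}\le N\eps\tn{\bar v}_2+NQ$. Now \eqref{low} follows from \eqref{Jincr} and Lemma \ref{J}\,$(iv)$.

From now on $\eps$ is fixed so that $N_1\eps\le1/4$, and the constants may depend on it.

\textit{Step 2. Decay of high frequencies for frozen coefficients.} Let $\Theta\ge1$, to be chosen in this step, and put $\tau=\gamma\lceil\Theta/\rho\rceil$. Then $h^2\le\tau\le(\Theta+1/\kappa)h^2$. Take any points $x_j\in h\bZ^d$, $j\in\bZ^d$. In cases $(i)$ and $(ii)$ of Assumption \ref{a3} put $\fc_j(t)=\fc(\bar t,x_j)$. In case $(iii)$ put $\fc_j(t)=\fc(\tau\lfloor t/\tau\rfloor,x_j)$.

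Let $\cL_j,\cM_j$ be the operators $L_h,M_h$ with the coefficients $\fc_j$. They define diagonal operators $\cL,\cM$ on the space $X$ of families $z=(z_j)$ with $\|z\|_X^q=\sum_j\|z_j\|_0^q$. These operators commute with $\Pi$.

Let $s=i\tau$ with $s+\tau\le T$, and let $\mathcal S_i$ be the solution operator of $dz=\cL\bar z\,dt+\cM\bar z\,dw$ from time $s$ to time $s+\tau$. We show that, for a suitable $\Theta$ and every $\cF_s$-measurable $y$ of the form $y=(1-\Pi)z$,
\begin{equation}\label{decay}
E\|\mathcal S_iy\|_X^p\le2^{-p}E\|y\|_X^p .
\end{equation}

The $j$-th component of $\mathcal S_i$ is the convolution whose symbol is the trigonometric polynomial
$$
S_j(\theta)=\prod_{s\le t_m<s+\tau}A(\fc_j(t_m),\theta,Z_m),\qquad Z_m=\gamma^{-1/2}(w(t_{m+1})-w(t_m)).
$$
The function $\chi(\theta)=1-\psi(2\theta/\eps)$ is smooth on the torus, is supported in $\cT$, and equals $1$ on the support of $1-\psi(\theta/\eps)$. So in computing $\mathcal S_iy$ we may replace $S_j$ by $\chi S_j$. The norm of a convolution on $l_q$ is at most the $l_1$ norm of its kernel, which here is at most $N\|\chi S_j\|_{C^{d+1}}$. Let $\cO\subset\bC^d$ be the $\eta_\eps$-neighborhood of $\cT$. Cauchy's estimates and the mean value property give
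\begin{equation}\label{Yj}
\|(\mathcal S_iy)_j\|_0\le Y_j\|y_j\|_0,\qquad Y_j=N\|S_j\|_{L_r(\cO)} .
\end{equation}
The coefficients $\fc_j(t_m)\in\cK$ are $\cF_{t_m}$-measurable, and $Z_m$ is independent of $\cF_{t_m}$. Conditioning successively and using Lemma \ref{complex}, we get
$$
E(Y_j^r\mid\cF_s)\le N(1-\kappa\rho\eps^2/8)^{\Theta/\rho}\le Ne^{-\kappa\eps^2\Theta/8},
$$
with $N$ independent of $\Theta$. We fix $\Theta$ so that the right side is at most $2^{-r}$.

In case $(i)$ we have $r\ge q$, and the conditional Minkowski inequality gives
$$
\big(E(\|\mathcal S_iy\|_X^r\mid\cF_s)\big)^{q/r}\le\sum_j\big(E(Y_j^r\mid\cF_s)\big)^{q/r}\|y_j\|_0^q\le2^{-q}\|y\|_X^q .
$$
Since $p\le r$, \eqref{decay} follows by Jensen's inequality. In case $(ii)$, $Y_j$ does not depend on $j$, and \eqref{decay} is immediate.

In case $(iii)$ we have $S_j(\theta)=S(\fc_j(s),\theta)$, where $S(\fc,\theta)=\prod_mA(\fc,\theta,Z_m)$ is an entire function of finitely many variables. Let $\cO'$ be the complex $\eta_\eps$-neighborhood of $\cK\times\cT$. Then \eqref{Yj} holds with all $Y_j$ replaced by the single variable $N\|S\|_{L_r(\cO')}$. By Lemma \ref{complex} this variable satisfies the same moment bound, and \eqref{decay} follows again.

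\textit{Step 3. Frozen coefficients with free terms.} Let $dz=(\cL\bar z+\phi)\,dt+(\cM\bar z+\Gamma)\,dw$ in $X$, and let $y=(1-\Pi)z$. We claim that
\begin{equation}\label{frozen}
\tn{\bar y}_X\le N\big(h^{2/p}(E\|z(0)\|_X^p)^{1/p}+h^2\tn{\phi}_X+h\tn{\Gamma}_X\big).
\end{equation}
The process $y$ solves the same equation with free terms $(1-\Pi)\phi$ and $(1-\Pi)\Gamma$. For $i\tau\le T$ put $I_i=[i\tau,(i+1)\tau]\cap[0,T]$ and
$$
\mathsf y_i^p=E\|y(i\tau)\|_X^p,\qquad\mathsf d_i^p=h^{-2}E\int_{I_i}\big(\|h^2\phi\|_X^p+\|h\Gamma\|_X^p\big)\,dt .
$$
We have $\|\cL\|\le Nh^{-2}$, $\|\cM\|\le Nh^{-1}$ and $\tau\le Nh^2$. So \eqref{bdg} and Gronwall's lemma give
\begin{equation}\label{block}
E\sup_{I_i}\|y\|_X^p\le N(\mathsf y_i^p+\mathsf d_i^p).
\end{equation}
Now $y((i+1)\tau)-\mathcal S_iy(i\tau)$ is the terminal value of the solution on $I_i$ which starts from zero. Applying \eqref{block} to that solution and using \eqref{decay}, we get $\mathsf y_{i+1}\le\frac12\mathsf y_i+N\mathsf d_i$. Hence $\sum_i\mathsf y_i^p\le N\mathsf y_0^p+N\sum_i\mathsf d_i^p$. Multiplying \eqref{block} by $\tau$ and summing over $i$ proves \eqref{frozen}.

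\textit{Step 4. High frequencies.} Let $R\in\bN$, $x_j=Rhj$ and $\zeta_j(x)=\zeta((x-x_j)/(Rh))$. The map $x\mapsto(\zeta_j(x))_j\in l_q$ has norm one at each point and Lipschitz constant $N/(Rh)$. Fix $|\alpha|=2$, and put $u=\delta^\alpha v$ and $z_j=\zeta_ju$. Then $z$ is as in Step 3, with
\begin{align*}
\phi_j&=\zeta_j\big(\delta^\alpha f+[\delta^\alpha,\lambda_k]\Delta_{l_k}\bar v\big)+\zeta_j(L_h-\cL_j)\bar u+[\zeta_j,\cL_j]\bar u,\\
\Gamma_j&=\zeta_j\big(\delta^\alpha g+[\delta^\alpha,\sigma_k]\delta_{l_k}\bar v\big)+\zeta_j(M_h-\cM_j)\bar u+[\zeta_j,\cM_j]\bar u .
\end{align*}
The operators $h^2\delta^\alpha$, $h^2\cL_j$ and $h\cM_j$ are combinations of finitely many shifts with bounded coefficients. So, by Lemma \ref{ext}, the operator norms of $h^2[\delta^\alpha,\lambda_k]$ and $h[\delta^\alpha,\sigma_k]$ are at most $N\beta$ and $N$. Likewise, the commutators with $(\zeta_j)$ gain a factor $N/R$. On the support of $\zeta_j$ we have $|\fc-\fc_j|\le N\beta R+\varpi(\tau)$. With $\eta=\beta R+R^{-1}+\varpi(\tau)$ it follows that
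$$
h^2\|\phi\|_X+h\|\Gamma\|_X\le N\eta\|\bar v\|_2+N(\|f\|_0+\|g\|_1+\|\bar v\|_1),
$$
where $N$ is independent of $R$. By \eqref{star}, $h^{2/p}\|z(0)\|_X\le N\|u_0\|_*$. By Lemma \ref{J}\,$(iii)$ with $\varphi=(\zeta_j)$,
$$
\|(1-\Pi)u\|_0=\|(\zeta_j(1-\Pi)u)_j\|_X\le\|(1-\Pi)z\|_X+NR^{-1}\|u\|_0 .
$$
We apply \eqref{frozen}, sum over $\alpha$, and use $\|(1-\Pi)v\|_1\le N\|v\|_1$. This gives
\begin{equation}\label{high}
\tn{(1-\Pi)\bar v}_2\le N_2\eta\tn{\bar v}_2+NQ .
\end{equation}

\textit{Step 5. The case $n=0$.} Choose first $R$ and then $h_0>0$ so that $N_2\eta\le1/4$ and $\beta\le\eps^2$ for $h\le h_0$. Adding \eqref{low} and \eqref{high}, we obtain
\begin{equation}\label{apriori}
\tn{\bar v}_2\le N(\tn{\bar v}_1+\fR_0).
\end{equation}
For $h>h_0$ this is trivial. It also holds for nonzero $b_k,c,\nu$, since we may include $(b_k\delta_{l_k}+c)\bar v$ in $f$ and $\nu\bar v$ in $g$.

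The same constant works on every interval $[0,t_m]\subset[0,T]$. So \eqref{apriori} and \eqref{interp} give
$$
E\int_0^{t_m}\|\bar v\|_2^p\,dt\le N\fR_0^p+N\gamma\sum_{i<m}E\|v(t_i)\|_0^p .
$$
By \eqref{bdg}, $E\|v(t_m)\|_0^p$ has a bound of the same form. The discrete Gronwall lemma yields $\tn{\bar v}_2\le N\fR_0$. By \eqref{incr} and \eqref{DS}, also $\tn{v}_2\le N\fR_0$. Lemma \ref{trace} now gives $E\sup_t\|v(t)\|_*^p\le N\fR_0^p$. Finally, $\gamma\|v(T)\|_2^p\le N\|v(T)\|_*^p$ by \eqref{star}. This proves \eqref{est} for $n=0$.

\textit{Step 6. The case $n\ge1$.} For $|\alpha|=n$ the function $\delta^\alpha v$ solves \eqref{cs} with free terms $\delta^\alpha f+[\delta^\alpha,L_h]\bar v$ and $\delta^\alpha g+[\delta^\alpha,M_h]\bar v$. By the discrete Leibniz rule and Assumption \ref{a1},
$$
\|[\delta^\alpha,L_h]\bar v\|_0+\|[\delta^\alpha,M_h]\bar v\|_1\le N\|\bar v\|_{n+1}.
$$
Hence $\fN_n(v)\le N\fR_n+N\fN_{n-1}(v)$, and Theorem \ref{main} follows by induction.

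Under the hypotheses of Theorem \ref{det}, $(\mathrm N_r)$ holds with $r=\max(p,q,2)$, and Step 2 proceeds as in case $(i)$. Admissibility was used only for the stochastic integrals in \eqref{bdg} and Theorem \ref{heat}, and these now vanish. So the same proof applies. \qed

\section{Proof of Theorem \ref{nec}}

We test the estimate on wave packets. By linearity, complex data are allowed. Fix $t_*\in[0,T)$, distinct points $x_1,\ldots,x_{j_0}\in\bR^d$, a nonzero $\theta\in[-\pi,\pi]^d$, and $m_0\in\bN$. Write $A(\fc(t_*,x_j),\theta,Z)=\mathsf a_j+\sqrt\rho\,\mathsf m_j\cdot Z$. Put $s=\gamma\lfloor t_*/\gamma\rfloor$ and
\begin{gather*}
\varphi_j(x)=h^{-d/(2q)}\zeta\big((x-x_j)/\sqrt h\big)\,e^{\ii\theta\cdot x/h},\\
P_{j,m}=\prod_{0\le i<m}\big(\mathsf a_j+h^{-1}\mathsf m_j\cdot(w(s+t_{i+1})-w(s+t_i))\big).
\end{gather*}
As $h\to0$ we have $\|\varphi_j\|_0\to1$ and $\|\varphi_j(\cdot+h\xi)-e^{\ii\xi\cdot\theta}\varphi_j\|_0\to0$ for each $\xi\in\bZ^d$. Therefore, for each $i$, $h^i\|\varphi_j\|_i$ tends to a limit comparable to $|\theta|^i$. By the continuity of the coefficients, at the times $s+t_m$, $m<m_0$,
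\begin{equation}\label{packet}
\|(1+\gamma L_h-\mathsf a_j)\varphi_j\|_0+\|(hM_h-\mathsf m_j)\varphi_j\|_0\to0 .
\end{equation}
For $0\le m<m_0$ define
\begin{align*}
f(s+t_m)&=\sum_jP_{j,m}\big[(m+1)\mathsf a_j-m(1+\gamma L_h)\big]\varphi_j,\\
g(s+t_m)&=\rho h\sum_jP_{j,m}\big[(m+1)\mathsf m_j-mhM_h\big]\varphi_j,
\end{align*}
and let $f=g=0$ at all other grid times. These data are adapted. By induction, the solution of \eqref{scheme} with $u_0=0$ is
$$
v(s+t_m)=\gamma m\sum_jP_{j,m}\varphi_j,\qquad0\le m\le m_0 .
$$

For small $h$ the summands and their differences have disjoint supports. The joint law of the $P_{j,m}$ does not depend on $h$. We multiply \eqref{est} by $h^n\gamma^{-1/p}j_0^{-1/q}$ and let $h\to0$. By \eqref{packet},
\begin{equation}\label{pi}
(\rho|\theta|^2)^p\sum_{m<m_0}m^p\pi_m\le C^p\sum_{m<m_0}\pi_m,\qquad\pi_m=E\Big(\frac1{j_0}\sum_j|P_{j,m}|^q\Big)^{p/q}.
\end{equation}
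Here $C$ is independent of $\theta$, $m_0$, $t_*$, $j_0$ and the points $x_j$.

$(i)$ Take $j_0=1$. Then $\pi_m=\mu^m$ with $\mu=E_Z|A|^p$. If $\mu\ge1$, then \eqref{pi} fails for large $m_0$. So $\mu<1$. Let $m_0\to\infty$ and apply Jensen's inequality to the geometric distribution $(1-\mu)\mu^m$. This gives $\rho|\theta|^2\mu/(1-\mu)\le C$, whence
\begin{equation}\label{mu}
\mu\le1-\frac{\rho|\theta|^2}{C+\rho d\pi^2}.
\end{equation}
This is $(\mathrm N_p)$. It extends to $t_*=T$ by continuity.

$(ii)$ Take $\chi\in C_0^\infty(-1,1)$ with $\sum_{j\in\bZ}\chi^2(\cdot-j)=1$. Identify $l_2$ with $l_2(\bZ;l_2)$ and put $\tilde\sigma_k(x)=(\chi(x^1-j)\sigma_k)_{j\in\bZ}$. The vectors $\tilde\sigma_k(x)$ have the same Gram matrix as the $\sigma_k$, so the law of $A$ is unchanged.

At the points $x_j=je_1$ these vectors involve disjoint sets of Wiener processes. Hence $P_{1,m},P_{2,m},\ldots$ are independent and identically distributed. By the law of large numbers in $L_1$, $\pi_m\to\mu^m$ as $j_0\to\infty$, where now $\mu=(E_Z|A|^q)^{p/q}$. As before we obtain \eqref{mu}. Since $E_Z|A|^q=\mu^{q/p}\le\mu$, this proves $(\mathrm N_q)$. \qed

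\section{Proof of Theorem \ref{rate}}

Since $q>d$, Morrey's inequality on each cell gives $\|F\|_0\le N(\|F\|_{L_q}+h\|DF\|_{L_q})$ for functions on $\bR^d$. We apply this to $\delta^\alpha F$ and recall that $h\delta_{e_i}$ has norm at most $2$ on $L_q$. We obtain, for $m\ge0$,
\begin{equation}\label{sample}
\|F\|_m\le N\big(\|F\|_{W^m_q}+h\|F\|_{W_q^{m+1}}\big),\qquad\|F\|_{m+1}\le N\|F\|_{W^{m+1}_q}.
\end{equation}

Extend $v$ to all $t$ by \eqref{cs} with the free terms $\bar f,\bar g$. On the lattice, $e=u-v$ solves \eqref{cs} with zero initial value and the free terms
\begin{align*}
\phi&=(L(t)-L_h(t))u+(L_h(t)-L_h(\bar t))u+L_h(\bar t)(u-\bar u)+f-\bar f,\\
\Gamma&=(M(t)-M_h(t))u+(M_h(t)-M_h(\bar t))u+M_h(\bar t)(u-\bar u)+g-\bar g .
\end{align*}
Assumption \ref{a4} implies Assumptions \ref{a1} and \ref{a2}. So Theorem \ref{main} gives $\fN_n(e)\le N(\tn{\phi}_n+\tn{\Gamma}_{n+1})$. We estimate the terms in order.

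By Taylor's formula and Assumption \ref{a4},
\begin{align*}
\|(L-L_h)u\|_{W^n_q}+\|(M-M_h)u\|_{W_q^{n+1}}&\le Nh\|u\|_{W_q^{n+3}},\\
\|(L-L_h)u\|_{W^{n+1}_q}+\|(M-M_h)u\|_{W_q^{n+2}}&\le N\|u\|_{W_q^{n+3}} .
\end{align*}
By \eqref{sample}, the first terms of $\phi$ and $\Gamma$ contribute at most $Nh\mathcal R$. The second terms contribute at most $N\gamma^\vartheta\tn{u}_{n+2}\le N\gamma^\vartheta\mathcal R$. The third terms contribute at most $N\tn{u-\bar u}_{n+2}$. By \eqref{incr} and \eqref{sample},
$$
\tn{u-\bar u}_{n+2}\le N\gamma h^{-1}\tn{Lu+f}_{W^{n+1}_q}+N\gamma^{1/2}\tn{Mu+g}_{W_q^{n+2}}\le Nh\mathcal R .
$$
This proves the first assertion.

Morrey's inequality for the multilinear interpolant gives $\sup_x|\delta^\alpha e|\le N\|e\|_{n+1}\le N\|e\|_{n,*}$ for $|\alpha|\le n$, which is the second assertion. The last one follows from \eqref{sample} and $\gamma\le h^2/\kappa$. \qed

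\appendix
\section{Estimates for equations on $\bR^d$}

We use two known theorems. In both, the constant for a given $T$ also works for shorter intervals.

\begin{theorem}[Dong and Kim \cite{DK}]\label{vmo}
Let $p,q\in(1,\infty)$. Let $a(t,x)$ be a measurable symmetric matrix with $\kappa_0I\le a\le\kappa_0^{-1}I$. Suppose that, for each $t$, its mean oscillation over any ball of radius $s$ is at most $\varpi_0(s)$, where $\varpi_0(0+)=0$. If $Y\in L_p(0,T;W^2_q)$, $D_tY\in L_p(0,T;L_q)$ and $Y(0)=0$, then
$$
\|Y\|_{L_p(0,T;W_q^2)}\le C(d,p,q,\kappa_0,\varpi_0,T)\,\|D_tY-a:D^2Y\|_{L_p(0,T;L_q)} .
$$
\end{theorem}

In \cite{DK} the estimate is stated on $\bR^{d+1}$, with a large zeroth order coefficient. To get the form above, multiply $Y$ by a decaying exponential, and extend it by zero for $t<0$ and by the damped heat flow for $t>T$.

Let $\cX^m=l_q(\mathcal J;W^m_q)$, where $\mathcal J$ is at most countable, and let $\cX^*=(\cX^0,\cX^2)_{1-1/p,p}$.

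\begin{theorem}[van Neerven, Veraar and Weis \cite{NVW}]\label{heat}
Let $(p,q)$ be admissible, or let $p,q\in(1,\infty)$ and $G=0$. The equation $dH=(\Delta H+F)\,dt+G\,dw$ with given $H(0)$ has a unique solution, and
$$
E\sup_{t\le T}\|H(t)\|_{\cX^*}^p+\tn{H}_{\cX^2}^p\le N\big(E\|H(0)\|^p_{\cX^*}+\tn{F}^p_{\cX^0}+\tn{G}_{\cX^1}^p\big),
$$
provided that the right side is finite.
\end{theorem}

The bound for the stochastic convolution is Theorems 1.1 and 1.2 of \cite{NVW}, applied to $1-\Delta$ on the $L_q$ space $\cX^0$. The deterministic part and the case $p=q=2$ are classical.

The next lemma is proved by Krylov's method \cite{Kr99}: a random shift removes the gradient noise, and then a solution of the heat equation is subtracted. Related results are in \cite{Kr09,PV,AV}. We give the proof because we need VMO coefficients, gradient noise and $p\ne q$ together on the whole space.

\begin{lemma}\label{cont}
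Let $(p,q)$ be admissible, or let $p,q\in(1,\infty)$ and $\varsigma=G=0$. Let $\varsigma^1,\ldots,\varsigma^d$ be $l_2$-valued, with $|\varsigma|+|D\varsigma|\le K_0$. Suppose that $\hat a=a-\frac12\varsigma\varsigma^*$ satisfies the hypotheses of Theorem \ref{vmo} for every $\omega$. If $\tn{U}_{W^2_q}<\infty$ and
$$
dU=(a:D^2U+F)\,dt+(\varsigma^iD_iU+G)\,dw,
$$
then, with $N$ depending only on $d,p,q,K_0,\kappa_0,\varpi_0,T$,
$$
\tn{U}_{W^2_q}\le N\big((E\|U(0)\|_\cB^p)^{1/p}+\tn{F}_{L_q}+\tn{G}_{W^1_q}+\tn{U}_{W^1_q}\big).
$$
\end{lemma}

\begin{proof}
\textit{Step 1.} Theorem \ref{vmo} holds in the spaces $\cX^m$ for a family $(Y_j)_{j\in\bZ^d}$, even if each $Y_j$ has its own matrix $a_j$, with common $\kappa_0$ and $\varpi_0$. It suffices to consider finitely many $j$. Let $\chi\in C_0^\infty(\{|x|<1\})$ take values in $[0,1]$ and equal $1$ near $0$. For $R\ge1$ put
\begin{gather*}
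Y^R(t,x)=\sum_jY_j(t,x-3Rj),\\
a^R(t,x)=I+\sum_j\chi(x/R-3j)\,\big(a_j(t,x-3Rj)-I\big).
\end{gather*}
Then $a^R$ satisfies the hypotheses of Theorem \ref{vmo} with the modulus $N(\varpi_0(s)+s)$. As $R\to\infty$, we have $a^R(t,x+3Rj)\to a_j(t,x)$ pointwise and boundedly, and the $L_q$ norm of a sum of the translates tends to the $l_q$ sum of their norms. We apply Theorem \ref{vmo} to $Y^R$ and pass to the limit by dominated convergence.

\textit{Step 2.} For $s\in(0,1]$ and $j\in\bZ^d$ put
$$
\zeta_j(x)=\zeta(x/s-j),\quad U_j=\zeta_jU,\quad\varsigma_j(t)=\varsigma(t,sj),\quad a_j=\hat a+\tfrac12\varsigma_j\varsigma_j^* .
$$
Then, with no summation over $j$,
\begin{gather*}
dU_j=(a_j:D^2U_j+F_j)\,dt+(\varsigma_j^iD_iU_j+G_j)\,dw,\\
F_j=\zeta_jF+(a-a_j):D^2U_j+a:[\zeta_j,D^2]U,\\
G_j=\zeta_jG+(\varsigma^i-\varsigma_j^i)D_iU_j-U\varsigma^iD_i\zeta_j .
\end{gather*}
On the support of $\zeta_j$ we have $|a-a_j|+|\varsigma-\varsigma_j|\le Ns$. Therefore
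\begin{equation}\label{FG}
\|(F_j)\|_{\cX^0}+\|(G_j)\|_{\cX^1}\le Ns\|(U_j)\|_{\cX^2}+N_s\big(\|F\|_{L_q}+\|G\|_{W^1_q}+\|U\|_{W^1_q}\big).
\end{equation}

Let $\xi_j^i(t)=\int_0^t\varsigma_j^i\,dw$, and let $\mathsf T_j$ be the shift $\mathsf T_j\varphi(t,x)=\varphi(t,x-\xi_j(t))$. By the It\^o--Wentzell formula \cite{Kr11}, $V_j=\mathsf T_jU_j$ satisfies
$$
dV_j=\big((\mathsf T_j\hat a):D^2V_j+\mathsf T_j(F_j-\varsigma_j^i\cdot D_iG_j)\big)\,dt+\mathsf T_jG_j\,dw .
$$
Let $H=(H_j)$ be given by Theorem \ref{heat} with initial value $(U_j(0))$, zero drift term, and noise term $(\mathsf T_jG_j)$. Almost surely $Y_j=V_j-H_j$ vanishes at $t=0$ and solves
$$
D_tY_j-(\mathsf T_j\hat a):D^2Y_j=\mathsf T_j(F_j-\varsigma_j^i\cdot D_iG_j)+(\mathsf T_j\hat a-I):D^2H_j .
$$
The shifts preserve the norms of $\cX^m$ and the hypotheses on $\hat a$. So Step 1, applied for each $\omega$, and Theorem \ref{heat} give
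$$
\tn{(U_j)}_{\cX^2}\le N\big((E\|(U_j(0))\|_{\cX^*}^p)^{1/p}+\tn{(F_j)}_{\cX^0}+\tn{(G_j)}_{\cX^1}\big),
$$
with $N$ independent of $s$. We insert \eqref{FG} and fix $s$ so small that its first term is absorbed. Finally, $\|(U_j(0))\|_{\cX^*}\le N_s\|U(0)\|_\cB$ by interpolation, and $\|U\|_{W^2_q}\le N\|(U_j)\|_{\cX^2}+N_s\|U\|_{W^1_q}$.
\end{proof}

\end{document}
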